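\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Solve}{\mathsf{Solve}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Maximum Independent Set in $P_t$-free Graphs\\
without Treewidth or Balanced Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has long been asked how fast \textsc{Maximum Independent Set} can be solved
on $P_t$-free graphs, the graphs with no induced $t$-vertex path. Bacs\'o et
al.\ [Algorithmica, 2019] proved that time $2^{\Oh(\sqrt{tn\log n})}$ suffices,
even with vertex weights. We prove their theorem from first principles in about
a page. The proof needs no balanced separator, tree or path decomposition, or
dynamic programming, and there is no recurrence to solve. It gives time
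$4^{\sqrt{tn\log(n+1)}}\cdot n^{\Oh(1)}$ and polynomial space, uniformly in $t$.

For fixed $t$, the better bound $n^{\Oh(\log^2 n)}$ is known. We give a separate
short proof of this bound as well. It replaces Gy\'arf\'as' path-growing
argument by a union bound: in a connected $P_t$-free graph, two random induced
paths touch with probability at least $2/t^2$.
\end{abstract}

\section{Introduction}

Few optimization problems have been studied as closely as \textsc{Maximum
Independent Set} (MIS), in which one looks for a largest set of pairwise
nonadjacent vertices of a graph. In the weighted version (MWIS), the total
weight of the set is maximized instead. Already MIS is NP-hard to approximate
within a factor of $n^{1-\varepsilon}$ \cite{Zuckerman}, so it is natural to
restrict the input, for example by forbidding an induced subgraph. Alekseev
\cite{Alekseev} showed that the problem stays NP-hard unless each component of
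the forbidden graph is a path or a subdivided claw.

The basic remaining case is that of the $t$-vertex path $P_t$. Here
polynomial-time algorithms are known for $t\le 6$ \cite{LVV,GKPP}. The first
subexponential algorithms for all $t$ are due to Brause \cite{Brause} and to
Bacs\'o, Marx, and Tuza \cite{BMT}. They were improved by Bacs\'o, Lokshtanov,
Marx, Pilipczuk, Tuza, and van Leeuwen \cite{BLMPTL}. Our purpose is to give a
simpler proof of the main theorem of that paper, in its strongest form, with
weights and with explicit dependence on $t$.

\begin{theorem}[{\cite[Theorems 1.1 and 4.1]{BLMPTL}}]\label{thm:main}
MWIS can be solved on $P_t$-free graphs with $n$ vertices in time
$2^{\Oh(\sqrt{tn\log n})}$, where the hidden constant is absolute. In
particular, time $2^{\Oh(\sqrt{n\log n})}$ suffices for MIS when $t$ is fixed.
\end{theorem}

The original proof branches on vertices of degree above a threshold $\Delta$ and
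bounds this process by a general lemma on recurrences. It then obtains weighted
balanced separators from Gy\'arf\'as' path-growing argument \cite{Gyarfas},
assembles them into a tree decomposition of width $\Oh(t\Delta)$, and applies
dynamic programming. A variant that branches directly on the separators is
sketched, with a weaker bound, in \cite[Section 1.1.2]{GLMPPR}. The simplest
earlier proof of the full statement that we know is by Groenland et al.\
\cite{GORSSS}, who treat more general homomorphism problems. They keep the
branching and its recurrence, but run the dynamic programming on a path
decomposition, which they derive from an \emph{uncle tree} of Seymour
\cite{Seymour}.

Our proof consists of two observations. First, if $I$ is an optimum solution and
$F$ is a maximal subset of $I$ with $|N[F]|\ge\Delta|F|$, then $F$ is small and
the rest of $I$ has small degree in $G-N[F]$. A single loop over $F$ therefore
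replaces the branching on large degrees and its analysis. Second, when degrees
are small, we branch on one neighborhood and continue in \emph{every} remaining
component, whatever its size. Nested calls trace an induced path, so the
recursion has fewer than $t$ levels, and nothing has to be balanced or
decomposed in advance.

Both observations have precedents. The set $F$ is a \emph{fingerprint} from the
graph container method of Kleitman and Winston \cite{KW} and Sapozhenko
\cite{Sapozhenko}, which Zamir \cite{Zamir} has applied to exact algorithms. The
recursion follows Gy\'arf\'as' original induction, and its time bound can also be
deduced from the treedepth bound noted at the end of \cite{GORSSS}. The
simplification is that these two steps, carried out directly, are the whole
proof.

For fixed $t$, Theorem~\ref{thm:main} was later surpassed by the
$n^{\Oh(\log^3 n)}$-time algorithm of Gartland and Lokshtanov \cite{GL}.
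Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski \cite{PPR} simplified it and obtained
the following bound. Its exponent hides a power of $t$, so it does not imply
Theorem~\ref{thm:main} for all $t$ and $n$.

\begin{theorem}[\cite{PPR}]\label{thm:qp}
For each fixed $t$, MWIS can be solved on $P_t$-free graphs with $n$ vertices in
time $n^{\Oh(\log^2 n)}$.
\end{theorem}

We show that balanced separators are unnecessary here too. We keep the branching
scheme and the path-counting potential of \cite{PPR} and change two things. The
branching vertex, obtained in \cite{PPR} from a Gy\'arf\'as separator, now comes
from joining $t$ random paths end to end. Also, the potential is shown to drop
by a fixed \emph{factor}, which removes the need to partition the recursion tree
according to the sizes of the graphs. We have not seen this proof elsewhere, but
the idea of building an induced structure from independently sampled paths was
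used by Korhonen and Lokshtanov \cite{KL} to find induced minors.

Section~\ref{sec:prelim} fixes notation and gives the reduction to small degree.
Section~\ref{sec:subexp} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:qp} proves Theorem~\ref{thm:qp}. The two proofs are independent
of each other, and neither relies on any cited result.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are binary. We write $N(v)$ for the
set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and
$N[X]=\bigcup_{v\in X}N[v]$. The subgraph of $G$ induced by $X$ is $G[X]$, and
$G-X$ is the subgraph induced by the other vertices. A set $X$ is
\emph{connected} if $G[X]$ is, and components are identified with their vertex
sets.

The input graph has $n\ge2$ vertices with nonnegative weights $w$. For a vertex
set $R$, let $\alpha(R)$ be the maximum weight of an independent subset of $R$.
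Our algorithms compute this number, and recording the maximizing choices gives a
set that attains it. Adding or comparing weights counts as one step.

\subsection{Reduction to small degree}

Let $G$ be any graph on $n$ vertices and let $\Delta>0$ be a real number. For
$F\subseteq V(G)$, put
\[
L(F)=\bigl\{v\in V(G)\setminus N[F] \;:\; |N[v]\setminus N[F]|\le\Delta\bigr\}.
\]
As $L(F)$ avoids $N[F]$, every closed neighborhood in the graph $G[L(F)]$ has at
most $\Delta$ vertices.

\begin{lemma}\label{lem:fingerprint}
Every independent set $I$ of $G$ has a subset $F$ with $|F|\le n/\Delta$ and
$I\setminus F\subseteq L(F)$.
\end{lemma}

\begin{proof}
Take an inclusion-maximal $F\subseteq I$ with $|N[F]|\ge\Delta|F|$; one exists
because the empty set satisfies the inequality. Then $|F|\le n/\Delta$. A vertex
$v\in I\setminus F$ lies outside $N[F]$ since $I$ is independent, and
$|N[v]\setminus N[F]|<\Delta$ since otherwise $v$ could be added to $F$.
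\end{proof}

\section{A subexponential algorithm based on direct recursion}\label{sec:subexp}

We first handle graphs of small degree. A vertex that is ruled out of the
solution will be marked as unavailable rather than deleted, so that it still
contributes to connectivity.

\begin{lemma}\label{lem:recursion}
Let $H$ be a $P_t$-free graph on at most $n$ vertices in which every closed
neighborhood has at most $\Delta$ vertices. Then MWIS can be solved on $H$ in
time $2^{t\Delta}\cdot n^{\Oh(1)}$ and polynomial space.
\end{lemma}

\begin{proof}
We describe a procedure $\Solve(C,A,R)$ that returns $\alpha(R)$. Its arguments
are a connected set $C\subseteq V(H)$, a nonempty set $A\subseteq C$ of at most
$\Delta$ vertices to be decided now, and a set $R\subseteq C$ of available
vertices. The answer for $H$ is the sum of $\Solve(C,\{v\},C)$ over the
components $C$ of $H$, with $v\in C$ arbitrary.

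Let $D$ range over the components of $H[C\setminus A]$, if there are any. No
edge joins two of them, so
\begin{equation}\label{eq:rec}
\alpha(R)=\max_{\substack{J\subseteq R\cap A\\ J\text{ independent}}}
\Bigl(w(J)+\sum_{D}\alpha\bigl((R\cap D)\setminus N[J]\bigr)\Bigr).
\end{equation}
Since $C$ is connected and $A$ is nonempty, for each $D$ we can pick a vertex
$a\in A$ with a neighbor in $D$. The procedure evaluates \eqref{eq:rec},
obtaining the term for $J$ and $D$ from the call
\[
\Solve\bigl(D,\ N(a)\cap D,\ (R\cap D)\setminus N[J]\bigr).
\]
These arguments are of the required form and $|D|<|C|$, so the procedure is
correct by induction.

Consider $k$ nested calls, the $i$th having first arguments $C_i,A_i$. For
$i<k$, let $a_i\in A_i$ be the vertex picked for the next call, and let
$a_k\in A_k$ be arbitrary. For $i<k$ we have
\[
C_{i+1}\subseteq C_i\setminus A_i
\qquad\text{and}\qquad
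A_{i+1}=N(a_i)\cap C_{i+1}.
\]
Hence the vertices $a_i$ are distinct, and $a_i$ is adjacent to $a_{i+1}$. It is
not adjacent to $a_j$ for $j\ge i+2$, because $a_j\in C_{i+1}\setminus A_{i+1}$.
Thus $a_1,\dots,a_k$ is an induced path, and the recursion has at most
$\min(t-1,n)$ levels.

A call tries at most $2^\Delta$ sets $J$, and for each of them it recurses on
disjoint subsets of $C$. So the sum of $|C|$ over the calls of one level, which
is at most $n$ at the top, grows by a factor of at most $2^\Delta$ per level.
Consequently, at most $2^{t\Delta}n$ sets $J$ are tried on each level, each with
polynomial work. Only the current chain of calls has to be stored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the input graph and set $\Delta=\sqrt{n\log(n+1)/t}$. We claim that
\[
\alpha(V(G))=\max\bigl\{\,w(F)+\alpha(L(F)) \;:\;
F\text{ independent},\ |F|\le n/\Delta\,\bigr\}.
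\]
Each term on the right is the weight of an independent set, since $L(F)$ avoids
$N[F]$. Conversely, Lemma~\ref{lem:fingerprint} applied to an optimum solution
gives a term that is at least $\alpha(V(G))$.

We go through the at most $(n+1)^{n/\Delta}$ vertex sets of size at most
$n/\Delta$ and, for each independent one, apply Lemma~\ref{lem:recursion} to
$G[L(F)]$. This takes polynomial space and time
\[
(n+1)^{n/\Delta}\cdot2^{t\Delta}\cdot n^{\Oh(1)}
=4^{\sqrt{tn\log(n+1)}}\cdot n^{\Oh(1)}
=2^{\Oh(\sqrt{tn\log n})}.\qedhere
\]
\end{proof}

\section{A quasipolynomial algorithm based on random paths}\label{sec:qp}

We now turn to Theorem~\ref{thm:qp}, where we may assume that $t\ge3$. A
\emph{random path} of a connected graph is drawn by choosing vertices $x,y$
uniformly and independently, and then choosing an induced $x$--$y$ path
uniformly. If $x=y$, the path is a single vertex. Two paths \emph{touch} if they
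share a vertex or an edge joins them.

\begin{lemma}\label{lem:touch}
Every connected $P_t$-free graph $H$ has a vertex $v$ such that a random path
meets $N[v]$ with probability at least $2/t^3$.
\end{lemma}

\begin{proof}
Choose vertices $x_0,\dots,x_t$ uniformly and independently. Then, independently
for $i=1,\dots,t$, choose an induced $x_{i-1}$--$x_i$ path $Q_i$ uniformly.

In every outcome, some $Q_i$ and $Q_j$ with $j\ge i+2$ touch. Suppose not, and
let $U$ be the connected subgraph of $H$ induced by the vertices of all these
paths. Label each vertex of $U$ with the index of a path containing it, giving
label $1$ to $x_0$ and label $t$ to $x_t$. (These two vertices differ, as $Q_1$
and $Q_t$ do not touch.) Adjacent vertices have labels differing by at most one.
So a shortest $x_0$--$x_t$ path in $U$ has at least $t$ vertices, and it is
induced, a contradiction.

There are fewer than $t^2/2$ pairs $i,j$ with $j\ge i+2$, and for each of them
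$Q_i$ and $Q_j$ are independent random paths. By the union bound, two
independent random paths touch with probability at least $2/t^2$. Hence some
fixed induced path is touched by a random path with at least this probability.
It has fewer than $t$ vertices, and one of them is the required $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
For an induced subgraph $H$ of the input graph, let $p_H(x,y)$ be the number of
induced $x$--$y$ paths in $H$. Following \cite{PPR}, we use the potential
\[
\Phi(H)=\sum_{(x,y)\in V(H)^2}\log\bigl(1+p_H(x,y)\bigr).
\]
Deleting vertices does not increase $\Phi$. Induced paths have fewer than $t$
vertices, so $1+p_H(x,y)\le n^t$, and $\Phi(H)$ can be computed in time
$n^{\Oh(t)}$. If $H$ has $m\ge1$ vertices, then $1\le\Phi(H)\le m^2t\log n$.

The algorithm returns $0$ on the empty graph, and on a disconnected graph it
adds up the answers for the components. On a connected graph $H$, it picks a
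vertex $v$ minimizing $\Phi(H-N[v])$. It either \emph{discards} $v$ and recurses
on $H-v$, or \emph{takes} $v$, gaining $w(v)$, and recurses on $H-N[v]$. It
returns the better of the two values, which is the optimum for $H$.

To estimate the progress, let $H$ be connected with $m$ vertices and let $v$ be
given by Lemma~\ref{lem:touch}. Suppose that $N[v]$ meets $h$ of the $p\ge1$
induced $x$--$y$ paths. Deleting $N[v]$ lowers the contribution of $(x,y)$ to
$\Phi$ by
\[
\log(1+p)-\log(1+p-h)=-\log\Bigl(1-\frac{h}{1+p}\Bigr)
\ge\frac{h}{1+p}\ge\frac{h}{2p}.
\]
This includes the case that $x$ or $y$ is deleted, where $h=p$. By the choice of
$v$, the average of $h/p$ over the $m^2$ pairs is at least $2/t^3$. Therefore
\[
\Phi(H-N[v])\le\Phi(H)-\frac{m^2}{t^3}
\le\Bigl(1-\frac{1}{t^4\log n}\Bigr)\Phi(H),
\]
and the same holds for the vertex picked by the algorithm. The potential starts
at no more than $n^2t\log n$, so at most
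$r=t^4\log n\cdot\log(n^2t\log n)=\Oh(\log^2n)$ vertices are taken on the way to
any call on a nonempty graph.

Such a call has depth less than $n$. It is determined by its depth, the set of
depths at which a vertex was taken, and any one vertex of its graph, which tells
us the component to enter at each split. So there are at most $n^2(n+1)^r$ of
these calls. Each does $n^{\Oh(t)}$ work and makes at most two calls on the
empty graph, giving total time $n^{\Oh(\log^2n)}$.
\end{proof}

\end{document}
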